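\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Singular values of Hankel operators]{A short proof of the IDA
characterization of singular value decay for Hankel operators on weighted
Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Wang and Zeng described the decay of the singular values of a Hankel
operator $H_f$ on a weighted Bergman space through the rearrangement of the IDA
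function of $f$. Liu, Wang and Xia extended the necessity part to faster rates.
We give a short, self-contained proof of the complete statement by bounding,
from both sides, the number of singular values above a given level. The lower
bound comes from the triangle inequality and Chebyshev's inequality, and the
upper bound from a duality estimate and the Schwarz lemma. The proof uses no
decomposition of the symbol, no Toeplitz operators and no convex trace
inequalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\mathbb C$ be a domain, $dA$ the area measure and $\omega$ a
positive continuous function on $\Omega$. Put $L^2_\omega:=L^2(\Omega,\omega\,dA)$.
The weighted Bergman space $A^2_\omega:=L^2_\omega\cap\Hol(\Omega)$ has a
reproducing kernel $K_z=K(\cdot,z)$, which determines a local scale and a measure:
\[
\tau(z):=\frac{1}{\omega(z)^{1/2}\|K_z\|},\qquad
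d\lambda:=\frac{dA}{\tau^2}=\|K_z\|^2\,\omega\,dA .
\]
The kernels span a dense subspace $\Gamma$ of $A^2_\omega$. We write $\mathcal S$
for the class of measurable $f$ with $f\Gamma\subset L^2_\omega$. The Hankel
operator with symbol $f\in\mathcal S$ is
\[
H_fg:=fg-P_\omega(fg),\qquad g\in\Gamma,
\]
where $P_\omega:L^2_\omega\to A^2_\omega$ is the orthogonal projection.

Luecking \cite{Lu} discovered that on the Bergman space of the disc the size of
$H_f$ is governed by the local distance from $f$ to holomorphic functions. Hu and
Virtanen \cite{HV1,HV2} developed the corresponding theory on Fock spaces. For
the class of weights $\mathcal W^*(\Omega)$, recalled in Section~\ref{weights},
the relevant function is the following one, taken from \cite{FWZ}.

\begin{definition}
Let $D_r(z)$ be the open disc with center $z$ and radius $r\tau(z)$. For
$f\in L^2_{\rm loc}(\Omega)$ and small $\delta>0$, the IDA function of $f$ is
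\[
G_\delta(f)(z):=\inf_{h\in\Hol(D_\delta(z))}
\Big(\frac1{A(D_\delta(z))}\int_{D_\delta(z)}|f-h|^2\,dA\Big)^{1/2}.
\]
Its non-increasing rearrangement is
\[
G_\delta(f)^*(t):=\inf\big\{s>0:\ \lambda\{G_\delta(f)>s\}\le t\big\},\qquad t\ge0 .
\]
We write $f\in VDA_\omega(\Omega)$ if $G_\delta(f)(z)\to0$ as
$z\to\partial_\infty\Omega$, that is, as $z$ leaves every compact subset of $\Omega$.
\end{definition}

The decay of the singular values $s_n(H_f)$ was studied for anti-analytic symbols
by Bourass, El-Fallah, Marrhich and Naqos \cite{BEMN}. For general
$f\in\mathcal S\cap VDA_\omega(\Omega)$, and an increasing function $\rho$ with
$\rho(x)/x^\gamma$ decreasing, Fan, Wang and Zeng \cite[Theorem 1.4]{FWZ} proved:
\begin{enumerate}
\item[(A)] if $0<\gamma<1$, the estimates $s_n(H_f)\lesssim1/\rho(n)$ and
$G_\delta(f)^*(n)\lesssim1/\rho(n)$ are equivalent;
\item[(B)] for every $\gamma>0$, the second estimate implies the first.
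\end{enumerate}
The converse of (B) was obtained recently by Liu, Wang and Xia \cite{LWX}, as part
of a study of approximation numbers on weighted Fock spaces.

\subsection{Our results}
The purpose of this paper is to give an elementary proof of all three assertions.
Below, $\eta$ is the constant in hypothesis ${\rm(H)_4}$ of Section~\ref{weights}.

\begin{theorem}\label{main}
Let $\omega\in\mathcal W^*(\Omega)$, $0<\delta\le\eta/4$ and
$f\in\mathcal S\cap VDA_\omega(\Omega)$. Let $\rho$ be an increasing function on
$[0,\infty)$, positive on $(0,\infty)$, such that $\rho(x)/x^\gamma$ is decreasing
for some $\gamma>0$. Then
\[
s_n(H_f)\lesssim\frac1{\rho(n)}\ \text{ for all } n\in\mathbb N
\quad\Longleftrightarrow\quad
G_\delta(f)^*(n)\lesssim\frac1{\rho(n)}\ \text{ for all } n\in\mathbb N .
\]
\end{theorem}

\begin{remark}
In \cite{FWZ} the radius satisfies $\delta<\delta_\omega$, where
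$\delta_\omega<\eta/4$ is a lattice constant. Theorem~\ref{main} therefore contains
(A) and (B) in their full range.
\end{remark}

We deduce Theorem~\ref{main} from an estimate that involves no rate function. Put
\[
N_f(s):=\#\{n\in\mathbb N:\ s_n(H_f)>s\},\qquad s>0 .
\]

\begin{theorem}\label{count}
Let $\omega\in\mathcal W^*(\Omega)$, $0<\delta\le\eta/4$ and
$f\in\mathcal S\cap VDA_\omega(\Omega)$. Then $H_f$ extends to a compact operator
from $A^2_\omega$ to $L^2_\omega$, and for all $s>0$,
\begin{equation}\label{twosided}
\frac1C\,\lambda\{G_\delta(f)>Cs\}\ \le\ N_f(s)\ \le\
C\int_\Omega\log^+\frac{C\,G_\delta(f)}{s}\,d\lambda ,
\end{equation}
where $C$ depends only on $\omega$ and $\delta$.
\end{theorem}

The logarithm cannot be removed; see Remark~\ref{sharp}.

\subsection{Difficulties and our strategy}
The proof in \cite{FWZ} splits $f=f_1+f_2$, solves a $\db$-equation to handle
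$f_1$, and dominates both pieces by Toeplitz operators. It then imports Carleson
measure theorems and trace inequalities from \cite{EMMN,EE,BEMN}, and returns from
traces to individual singular values through two lemmas on convex functions.
As outlined in \cite[Section 1.3]{LWX}, the method of Liu, Wang and Xia replaces
traces by a comparison with a diagonal operator of sampled IDA values. Its upper
estimate combines the splitting of the symbol and $\db$-estimates with local Taylor
approximation of multiplication operators.

We work instead with one quantity: the distance from the product $fg$ to the
holomorphic functions on a small disc.

For the lower bound, let $Q$ be the spectral projection of $|H_f|$ for
$(s,\infty)$, and let $k_z$ be the normalized kernel. The triangle inequality gives
\[
G_\delta(f)(z)\lesssim G_\delta(f)(z)\,\|Qk_z\|+s .
\]
So $\|Qk_z\|\gtrsim1$ wherever $G_\delta(f)$ is much larger than $s$, while
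$\int\|Qk_z\|^2d\lambda$ is the rank of $Q$. This half needs no lattice and no
off-diagonal kernel estimate.

For the upper bound, duality shows that $\|H_fg\|^2$ is at most a constant times
the sum of the squared local distances of $fg$ over a lattice. Each zero of $g$ at
a lattice point halves the bound for the corresponding distance and costs one
dimension. Counting the zeros needed to bring all these bounds down to the level
$s$ gives the logarithm in \eqref{twosided}.

Several ingredients have well-known sources. Testing the local distance on $k_z$
goes back to Luecking \cite{Lu}. Lemma~\ref{apriori} is the a priori inequality
behind the $\db$-estimates of H\"ormander \cite{Ho}, Donnelly--Fefferman \cite{DF}
and Berndtsson--Charpentier \cite{BC}; it is a dual form of
\cite[Lemma 3.2]{BEMN}, and we include a proof. Proposition~\ref{localglobal} is a
dual counterpart of Luecking's patching construction, in the spirit of IMS
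localization \cite[Chapter 3]{CFKS}. Prescribing zeros to bound singular values is
a classical device \cite{Pa,LQR}, and it rests on the same geometric decay as the
Taylor approximation in \cite{LWX}. Computing a dimension by integrating
$\|Qk_z\|^2$ is familiar from density theorems such as \cite{RS}. None of these
works is used as an input to the proof.

\subsection{Organization of our paper}
Section~\ref{prelim} fixes the hypotheses and proves the auxiliary estimates.
Theorems~\ref{count} and~\ref{main} are proved, in this order, in
Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We set $\mathbb N=\{0,1,2,\dots\}$ and $\Delta=\partial\db$. Monotonicity is meant
in the wide sense. Except in Theorem~\ref{main} and its proof, the constants in
$\lesssim$ and $\asymp$ depend only on $\omega$ and on the radii $\delta$ and $r$.
The norm of $L^2_\omega$ is $\|\cdot\|$, and $k_z:=K_z/\|K_z\|$. For a disc $D$
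with closure in $\Omega$, let
\[
\|u\|_D:=\Big(\int_D|u|^2\omega\,dA\Big)^{1/2},\qquad
d_D(u):=\inf_{h\in\Hol(D)}\|u-h\|_D .
\]
Thus $d_D$ is a seminorm on $L^2_{\rm loc}(\Omega)$ which vanishes on holomorphic
functions.

\subsection{Singular values}
For a bounded operator $T$ between Hilbert spaces and $n\in\mathbb N$, let
$s_n(T):=\inf\{\|T-F\|:\operatorname{rank}F\le n\}$. Then $T$ is compact exactly
when $s_n(T)\to0$, and in that case the nonzero $s_n(T)$ are the nonzero
eigenvalues of $|T|$, with multiplicity. If $\|Tg\|\le s\|g\|$ on a closed
subspace of codimension at most $n$, then $s_n(T)\le s$. Note also that
\begin{equation}\label{Ns}
N_f(s)\le n\quad\Longleftrightarrow\quad s_n(H_f)\le s .
\end{equation}

\subsection{The class of weights \texorpdfstring{$\mathcal W^*(\Omega)$}{W*}}
\label{weights}

\begin{definition}[\cite{EMMN,BEMN,FWZ}]
A weight $\omega=e^{-\varphi}$ with $\varphi\in C^2(\Omega)$ is in
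$\mathcal W^*(\Omega)$ if the following conditions hold.
\begin{enumerate}
\item[${\rm(H)_1}$] $\|K_z\|\to\infty$ as $z\to\partial_\infty\Omega$.
\item[${\rm(H)_2}$] $k_z(\zeta)\to0$ as $z\to\partial_\infty\Omega$, for each
$\zeta\in\Omega$.
\item[${\rm(H)_3}$] $\tau(z)\lesssim\min\{1,\dist(z,\partial\Omega)\}$.
\item[${\rm(H)_4}$] There are $\eta>0$ and $L\ge1$ such that, if $z,\zeta\in\Omega$
and $|\zeta-z|\le\eta\tau(z)$, then
\[
L^{-1}\tau(z)\le\tau(\zeta)\le L\tau(z),\qquad
\|K_z\|\,\|K_\zeta\|\le L\,|K(\zeta,z)| .
\]
\item[${\rm(H)_5}$] Either $\tau^2\Delta\varphi\gtrsim1$, or there are a
nonnegative subharmonic function $\psi$ and $\kappa\in(0,1)$ with
\begin{equation}\label{psi}
\tau^2\Delta\psi\gtrsim1,\qquad \Delta\varphi\ge-\kappa\Delta\psi,\qquad
|\partial\psi|^2\le\Delta\psi .
\end{equation}
\end{enumerate}
\end{definition}

From now on $\omega\in\mathcal W^*(\Omega)$. The proofs of the two theorems use
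only ${\rm(H)_3}$--${\rm(H)_5}$.

By ${\rm(H)_3}$ and ${\rm(H)_4}$, the set $\Omega\cap\overline{D_\eta(z)}$ stays at
a positive distance from $\partial\Omega$. It is therefore open and closed in
$\overline{D_\eta(z)}$, so $\overline{D_\eta(z)}\subset\Omega$. Next, ${\rm(H)_4}$
and the Cauchy--Schwarz inequality give
\[
|k_z(\zeta)|^2\omega(\zeta)\asymp\|K_\zeta\|^2\omega(\zeta)=\tau(\zeta)^{-2}
\asymp\tau(z)^{-2},\qquad \zeta\in D_\eta(z).
\]
In particular $k_z$ has no zeros in $D_\eta(z)$, and for measurable $u$,
\begin{equation}\label{frame}
\|uk_z\|_{D_r(z)}^2\asymp\frac1{\tau(z)^2}\int_{D_r(z)}|u|^2\,dA,
\qquad 0<r\le\eta .
\end{equation}

Finally, $G_\delta(f)$ is continuous. Indeed, it is a constant multiple of the
distance in $L^2(\mathbb D)$ from $f(z+\delta\tau(z)\,\cdot)$ to the holomorphic
functions on the unit disc $\mathbb D$. This element of $L^2(\mathbb D)$ depends
continuously on $z$, because $\tau$ is continuous. Hence, for
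$f\in VDA_\omega(\Omega)$, the function $G_\delta(f)$ is bounded and
$\lambda\{G_\delta(f)>s\}<\infty$ for all $s>0$.

\subsection{Hankel operators and local distances}

\begin{lemma}\label{local}
Let $f\in L^2_{\rm loc}(\Omega)$, $0<r\le\eta/4$, $z\in\Omega$ and $D=D_r(z)$. Then
\begin{equation}\label{test}
d_D(fk_z)\asymp G_r(f)(z).
\end{equation}
If $g\in A^2_\omega$ vanishes at $z$ to order at least $m\in\mathbb N$, then
\begin{equation}\label{zeros}
d_D(fg)\lesssim2^{-m}\,G_r(f)(z)\,\|g\|_{D_\eta(z)} .
\end{equation}
\end{lemma}

\begin{proof}
Multiplication by $k_z$ is a bijection of $\Hol(D)$, so \eqref{test} follows from
\eqref{frame} with $u=f-h$.

The function $F=g/k_z$ is holomorphic on $D_\eta(z)$. The submean value inequality
and \eqref{frame} give $|F|\lesssim\|g\|_{D_\eta(z)}$ on $D_{\eta/2}(z)$. By the
Schwarz lemma, $|F|\lesssim2^{-m}\|g\|_{D_\eta(z)}$ on $D_{\eta/4}(z)\supset D$.
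Since $F\cdot\Hol(D)\subset\Hol(D)$, we have
$d_D(fg)\le\sup_D|F|\cdot d_D(fk_z)$, and \eqref{zeros} follows.
\end{proof}

For $f\in\mathcal S\cap L^2_{\rm loc}(\Omega)$ and $g\in\Gamma$, the difference
$fg-H_fg$ is holomorphic. Hence, for $D$ as in the lemma,
\begin{equation}\label{same}
d_D(fg)=d_D(H_fg)\le\|H_fg\| .
\end{equation}
If $H_f$ is bounded, then \eqref{same} holds for every $g\in A^2_\omega$. Indeed,
all three terms are then continuous in $g$, the first by \eqref{zeros} with $m=0$.

\subsection{Technical lemmas}
Let $\|\cdot\|_*$ be the norm of $L^2(\Omega,e^{\varphi}dA)$.

\begin{lemma}\label{apriori}
For every $\beta\in C_c^\infty(\Omega)$, we have
$\|\beta/\tau\|_*\lesssim\|\db\beta\|_*$.
\end{lemma}

\begin{proof}
Put $\partial_\varphi\beta:=\partial\beta+\beta\,\partial\varphi$. The formal
adjoint of $\db$ in $L^2(e^\varphi dA)$ is $-\partial_\varphi$, and
$\db\partial_\varphi\beta-\partial_\varphi\db\beta=\beta\Delta\varphi$. Therefore
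\begin{equation}\label{hormander}
\|\db\beta\|_*^2=\|\partial_\varphi\beta\|_*^2
+\int_\Omega|\beta|^2e^\varphi\,\Delta\varphi\,dA .
\end{equation}
This proves the lemma if $\tau^2\Delta\varphi\gtrsim1$.

Suppose instead that \eqref{psi} holds, and let
$X^2:=\int_\Omega|\beta|^2e^\varphi\Delta\psi\,dA<\infty$. Integration by parts and
the bound $|\partial\psi|^2\le\Delta\psi$ give
\[
X^2=-\int_\Omega\partial\psi\,
\big(\bar\beta\,\db\beta+\beta\,\overline{\partial_\varphi\beta}\big)e^\varphi dA
\le X\big(\|\db\beta\|_*+\|\partial_\varphi\beta\|_*\big).
\]
By \eqref{hormander} and \eqref{psi},
$\|\partial_\varphi\beta\|_*^2\le\|\db\beta\|_*^2+\kappa X^2$. Hence
$(1-\sqrt\kappa)X\le2\|\db\beta\|_*$, while $\|\beta/\tau\|_*\lesssim X$ by
\eqref{psi}. The computation is the same if $\psi$ is not smooth and $\Delta\psi$
is read as a measure.
\end{proof}

We also need the usual lattice and partition of unity.

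\begin{lemma}\label{lattice}
Let $0<r\le\eta/4$. There are points $z_j\in\Omega$ and functions
$\theta_j\in C_c^\infty(D_r(z_j))$ with the following properties.
\begin{enumerate}
\item Each disc $D_\eta(w)$, $w\in\Omega$, meets at most $C$ of the discs
$D_\eta(z_j)$, where $C=C(\omega,r)$.
\item $0\le\theta_j\le1$, $\sum_j\theta_j=1$ and $|\db\theta_j|\lesssim1/\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=r/(4L^2)$ and take a maximal family of pairwise disjoint discs
$D_\varepsilon(z_j)$. By ${\rm(H)_4}$, if $D_\eta(w)$ meets $D_\eta(z_j)$, then
$L^{-2}\le\tau(w)/\tau(z_j)\le L^2$. For such $j$, the disjoint discs
$D_\varepsilon(z_j)$ have area $\gtrsim\tau(w)^2$ and lie within distance
$\lesssim\tau(w)$ of $w$. This gives (1).

By maximality, every $D_\varepsilon(w)$ meets some $D_\varepsilon(z_j)$, and then
$|w-z_j|<2L^2\varepsilon\tau(z_j)$. So the discs $D_{r/2}(z_j)$ cover $\Omega$.
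Fix a nonnegative $\chi\in C_c^\infty(\mathbb D)$ equal to $1$ on $\{|w|\le1/2\}$,
and set
\[
\chi_j(w):=\chi\Big(\frac{w-z_j}{r\tau(z_j)}\Big),\qquad
\theta_j:=\frac{\chi_j}{\sum_i\chi_i}.
\]
The denominator is at least $1$ and has locally at most $C$ nonzero terms, each
satisfying $|\db\chi_i|\lesssim1/\tau$. This gives (2).
\end{proof}

The next estimate takes the place of the decomposition of the symbol.

\begin{proposition}\label{localglobal}
Let $D_j:=D_r(z_j)$ be the discs of Lemma~\ref{lattice}. Then
\[
\|u\|^2\lesssim\sum_jd_{D_j}(u)^2,\qquad u\in L^2_\omega\ominus A^2_\omega .
\]
\end{proposition}

\begin{proof}
For $\beta\in C_c^\infty(\Omega)$, put $v_\beta:=e^\varphi\,\overline{\db\beta}$.
Then $\|v_\beta\|=\|\db\beta\|_*$, and
$\langle v,v_\beta\rangle=\int v\,\db\beta\,dA$ for $v\in L^2_\omega$.
Distributional solutions of $\db v=0$ are holomorphic, so the orthogonal complement
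of the linear space $\{v_\beta\}$ is $A^2_\omega$. This space is therefore dense in
$L^2_\omega\ominus A^2_\omega$.

Write $\beta=\sum_j\theta_j\beta$, a finite sum. Since
$\int h\,\db(\theta_j\beta)\,dA=0$ for all $h\in\Hol(D_j)$,
\[
|\langle u,v_\beta\rangle|
\le\sum_j\Big|\int_{D_j}u\,\db(\theta_j\beta)\,dA\Big|
\le\sum_jd_{D_j}(u)\,\|\db(\theta_j\beta)\|_* .
\]
Lemmas~\ref{lattice} and~\ref{apriori} give
\[
\sum_j\|\db(\theta_j\beta)\|_*^2
\lesssim\|\db\beta\|_*^2+\|\beta/\tau\|_*^2\lesssim\|v_\beta\|^2 .
\]
Apply the Cauchy--Schwarz inequality and take the supremum over $\|v_\beta\|\le1$.
\end{proof}

\section{Asymptotic behavior of singular values}\label{proofs}

In this section $0<\delta\le\eta/4$, $f\in\mathcal S\cap VDA_\omega(\Omega)$ and
$G:=G_\delta(f)$.

\subsection{The counting function}

\begin{proof}[Proof of Theorem \ref{count}]
We treat the two inequalities separately.

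\medskip
{\bf Step 1. Compactness and the upper bound.}
Take the discs $D_j=D_r(z_j)$ of Lemma~\ref{lattice} with $r=\delta/(2L)$, and put
$a_j:=G_r(f)(z_j)$. By ${\rm(H)_4}$, we have $\lambda(D_j)\asymp1$. Moreover, for
$w\in D_j$, the disc $D_\delta(w)$ contains $D_j$ and has comparable area. Hence
\begin{equation}\label{sample}
a_j\le C_0\,G(w),\qquad w\in D_j .
\end{equation}

For $g\in\Gamma$, Proposition~\ref{localglobal} and \eqref{same} yield
\begin{equation}\label{key}
\|H_fg\|^2\lesssim\sum_jd_{D_j}(fg)^2 .
\end{equation}
By \eqref{zeros} with $m=0$, \eqref{sample} and Lemma~\ref{lattice}(1), the
right-hand side is $\lesssim(\sup G)^2\|g\|^2$. So $H_f$ extends to a bounded
operator from $A^2_\omega$ into $L^2_\omega\ominus A^2_\omega$. Consequently
\eqref{same}, and with it \eqref{key}, holds for all $g\in A^2_\omega$.

Fix $s>0$ and let $m_j:=\lfloor\log_2^+(a_j/s)\rfloor$, so that
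$2^{-m_j}a_j\le2s$. By \eqref{sample} and Lemma~\ref{lattice}(1),
\[
M:=\sum_jm_j\lesssim\sum_j\int_{D_j}\log^+\frac{C_0G}{s}\,d\lambda
\lesssim\int_\Omega\log^+\frac{C_0G}{s}\,d\lambda .
\]
The last integral is finite, because $G$ is bounded and
$\lambda\{G>s/C_0\}<\infty$. The functions $g\in A^2_\omega$ that vanish to order
at least $m_j$ at every $z_j$ form a closed subspace of codimension at most $M$.
For such $g$, \eqref{key} and \eqref{zeros} give
\[
\|H_fg\|^2\lesssim\sum_j4^{-m_j}a_j^2\,\|g\|_{D_\eta(z_j)}^2\lesssim s^2\|g\|^2 .
\]
Thus $s_M(H_f)\le C_1s$, that is, $N_f(C_1s)\le M$. As $s$ is arbitrary, $H_f$ is
compact. Replacing $s$ by $s/C_1$ gives the upper bound in \eqref{twosided}.

\medskip
{\bf Step 2. The lower bound.}
Fix $s>0$ and put $n=N_f(s)$. Let $e_1,\dots,e_n$ be orthonormal eigenvectors of
$|H_f|$ for the eigenvalues greater than $s$, and let $Q$ be the orthogonal
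projection onto their span. Then $\|H_f(I-Q)\|\le s$ and
\begin{equation}\label{rank}
\int_\Omega\|Qk_z\|^2\,d\lambda(z)=\sum_{i=1}^n\int_\Omega|e_i|^2\omega\,dA=n .
\end{equation}
For $z\in\Omega$ and $D=D_\delta(z)$, \eqref{test} gives
\[
G(z)\lesssim d_D(fk_z)\le d_D(fQk_z)+d_D\big(f(I-Q)k_z\big).
\]
We bound the first term on the right by \eqref{zeros} with $m=0$, and the second by
\eqref{same}. The result is
\[
G(z)\le C_2\big(G(z)\,\|Qk_z\|+s\big).
\]
So $G(z)>2C_2s$ forces $\|Qk_z\|>1/(2C_2)$. By \eqref{rank} and Chebyshev's
inequality,
\[
\lambda\{G>2C_2s\}\le4C_2^2\,N_f(s).\qedhere
\]
\end{proof}

\subsection{Singular values with prescribed decay}

\begin{proof}[Proof of Theorem \ref{main}]
A fixed dilation of the index does not affect the estimates in question. More
precisely, if $b\ge0$ is bounded and decreasing on $[0,\infty)$ and $k\ge1$ is an
integer, then
\begin{equation}\label{dilate}
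\sup_{n\ge1}\rho(n)\,b(kn)<\infty\quad\Longrightarrow\quad
\sup_{t\ge0}\rho(t)\,b(t)<\infty .
\end{equation}
Indeed, $\rho(t)b(t)\le\rho(k)b(0)$ for $t<k$. For $t\ge k$ and
$n=\lfloor t/k\rfloor$, we have $kn\le t\le2kn$, whence
$\rho(t)b(t)\le(2k)^\gamma\rho(n)b(kn)$.

Let $C$ be the constant of Theorem~\ref{count}, and fix an integer
$k\ge C\max\{1,\gamma\}$.

$(\Longrightarrow)$ Suppose that $s_n(H_f)\le B/\rho(n)$ for $n\ge1$. By \eqref{Ns}
and \eqref{twosided}, $\lambda\{G>CB/\rho(n)\}\le kn$. Hence
$G^*(kn)\le CB/\rho(n)$, and \eqref{dilate} applies to $b=G^*$.

$(\Longleftarrow)$ By \eqref{dilate} with dilation factor $1$, there is $B>0$ such
that $G^*(t)\le B/\rho(t)$ for all $t>0$. Since $G$ and $G^*$ are equimeasurable,
\eqref{twosided} gives, for $n\ge1$,
\[
N_f\Big(\frac{CB}{\rho(n)}\Big)
\le C\int_0^\infty\log^+\frac{\rho(n)}{\rho(t)}\,dt
\le C\gamma\int_0^n\log\frac nt\,dt=C\gamma n\le kn .
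\]
Hence $s_{kn}(H_f)\le CB/\rho(n)$ by \eqref{Ns}, and \eqref{dilate} applies to
$b(t)=s_{\lfloor t\rfloor}(H_f)$.
\end{proof}

\subsection{Consequences and sharpness}
Theorem~\ref{count} also gives the Schatten class criterion, which appears in
\cite{FWZ} for $p\ge1$, for all exponents at once.

\begin{coro}
Under the hypotheses of Theorem~\ref{count}, for $0<p<\infty$,
\[
\sum_{n\ge0}s_n(H_f)^p\asymp\int_\Omega G_\delta(f)^p\,d\lambda ,
\]
with constants that also depend on $p$.
\end{coro}

\begin{proof}
Integrate \eqref{twosided} against $ps^{p-1}ds$, and use
$\int_0^\infty ps^{p-1}\log^+(a/s)\,ds=a^p/p$.
\end{proof}

\begin{remark}
If $f\in\mathcal S\cap L^2_{\rm loc}(\Omega)$ and $H_f$ is compact, then
$G_\delta(f)(z)\lesssim\|H_fk_z\|\to0$ as $z\to\partial_\infty\Omega$. This follows
from \eqref{test} and \eqref{same}, since $k_z\to0$ weakly by ${\rm(H)_2}$. So the
hypothesis $f\in VDA_\omega(\Omega)$ is equivalent to compactness of $H_f$, and it
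does not depend on $\delta$.
\end{remark}

\begin{remark}\label{sharp}
Take $\Omega=\mathbb D$, $\omega=1/\pi$, and let $f$ be the indicator function of
$\{|z|<1/2\}$. For the orthonormal basis $e_n=\sqrt{n+1}\,z^n$ and $c_n=4^{-n-1}$,
the vectors $H_fe_n=(f-c_n)e_n$ are orthogonal, with squared norms $c_n-c_n^2$.
Thus $s_n(H_f)\asymp2^{-n}$, and $N_f(s)\asymp\log(1/s)$ as $s\to0$. On the other
hand, $G_\delta(f)$ is bounded and has compact support. So the upper bound in
\eqref{twosided} has the correct order in this example. The choice $\rho(x)=3^x$
shows that Theorem~\ref{main} needs some restriction on the growth of $\rho$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping property of
the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem{BEMN} M. Bourass, O. El-Fallah, I. Marrhich and H. Naqos, \emph{On
singular values of Hankel operators on Bergman spaces}, J. Funct. Anal.
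\textbf{283} (2022); arXiv:2102.01743.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon,
\emph{Schr\"odinger Operators with Application to Quantum Mechanics and Global
Geometry}, Springer, Berlin, 1987.

\bibitem{DF} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index theorem
for the Bergman metric}, Ann. of Math. \textbf{118} (1983), 593--618.

\bibitem{EE} O. El-Fallah and M. El Ibbaoui, \emph{Trace estimates of Toeplitz
operators on Bergman spaces and applications to composition operators}, Rev. Mat.
Iberoam. \textbf{38} (2022), 1723--1762.

\bibitem{EMMN} O. El-Fallah, H. Mahzouli, I. Marrhich and H. Naqos,
\emph{Asymptotic behavior of eigenvalues of Toeplitz operators on the weighted
analytic spaces}, J. Funct. Anal. \textbf{270} (2016), 4614--4630.

\bibitem{FWZ} Z. Fan, X. Wang and Z. Zeng, \emph{IDA function and asymptotic
behavior of singular values of Hankel operators on weighted Bergman spaces},
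arXiv:2410.20082.

\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the
$\db$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{HV1} Z. Hu and J. A. Virtanen, \emph{Schatten class Hankel operators on
the Segal--Bargmann space and the Berger--Coburn phenomenon}, Trans. Amer. Math.
Soc. \textbf{375} (2022), 3733--3753.

\bibitem{HV2} Z. Hu and J. A. Virtanen, \emph{IDA and Hankel operators on Fock
spaces}, Anal. PDE \textbf{16} (2023), 2041--2077.

\bibitem{LQR} D. Li, H. Queff\'elec and L. Rodr\'iguez-Piazza, \emph{On
approximation numbers of composition operators}, J. Approx. Theory \textbf{164}
(2012), 431--459.

\bibitem{LWX} G. Liu, X. Wang and J. Xia, \emph{Approximation numbers of Hankel
operators on weighted Fock spaces and the Berger--Coburn phenomenon},
arXiv:2611.22271.

\bibitem{Lu} D. H. Luecking, \emph{Characterizations of certain classes of Hankel
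operators on the Bergman spaces of the unit disk}, J. Funct. Anal. \textbf{110}
(1992), 247--271.

\bibitem{Pa} O. G. Parfenov, \emph{Estimates of the singular numbers of the
Carleson imbedding operator}, Math. USSR-Sb. \textbf{59} (1988), 497--514.

\bibitem{RS} J. Ramanathan and T. Steger, \emph{Incompleteness of sparse coherent
states}, Appl. Comput. Harmon. Anal. \textbf{2} (1995), 148--153.

\end{thebibliography}

\end{document}
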